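\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\newtheorem{xxcor}[xxthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sub}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
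\newcommand{\cW}{\mathcal{W}}
\newcommand{\AO}{\cA_{\cO}(G)}
\newcommand{\Tb}{\overline{T}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\NAlg}{NAlg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}

\title{Classifying rational normed $G$-spectra for profinite $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a profinite group $G$, Barnes and Sugrue model rational $G$-spectra by chain complexes of Weyl sheaves on the space of closed subgroups. We extend this model to the multiplicative theory. The Hill--Hopkins--Ravenel norms become explicit tensor products of stalks. For every transfer system, rational normed ring $G$-spectra are equivalent to commutative differential graded algebras in an abelian category of Weyl sheaves with norm maps.

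We calculate the homological dimension of that abelian category for every profinite group and every transfer system. For a pro-$p$ group with all norms it equals the rank of the group, so it is finite exactly when the group is $p$-adic analytic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An algebraic model turns questions about rational equivariant cohomology theories into homological algebra. For a profinite group $G$, Barnes and Sugrue \cite[Theorem A]{BS} give such a model in terms of \emph{Weyl sheaves}. These are the rational $G$-equivariant sheaves $E$ on the space $\sub G$ of closed subgroups for which each $K$ acts trivially on the stalk $E_K$. Balchin, Barnes and Barthel \cite{BBB} strengthen this to an equivalence of symmetric monoidal $\infty$-categories.

The smash product is only part of the multiplicative structure of $G$-spectra. There are also the norm functors $N_U^G$ of Hill, Hopkins and Ravenel, and a genuinely commutative ring $G$-spectrum has multiplications indexed by finite $G$-sets. Bachmann and Hoyois \cite[Section 9]{BH} define these structures for profinite groups. How the sheaf model interacts with norms, and with change of groups, are among the questions raised in \cite[Subsection 1.2]{BS}.

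For finite groups the answers are known. Barnes, Greenlees and K\k{e}dziorek \cite{BGK} model commutative rings without norms, and Wimmer \cite{Wimmer} models those with all norms by diagrams on the orbit category. Balderrama, Davies and Linskens \cite{BDL} prove that geometric fixed points are coherently compatible with norms and restrictions. They also treat partial systems of norms, a case obtained independently by Tigilauri (see the introduction of \cite{BDL}).

In this paper we treat all profinite groups. The additive theory is generated by objects inflated from finite quotients, but a free normed ring is in general not inflated from any finite quotient. The resulting model has norm maps only along inclusions of finite index, and these must vary continuously over $\sub G$.

\subsection{Main results}

A \emph{normed category} is a coherent system of $\infty$-categories, one for each open subgroup, related by restrictions, conjugations, tensor products and norms. See Subsection \ref{subsec:normed}.

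\begin{xxthm}[Theorem \ref{thm:normedmodel}]
For every profinite group $G$, rational $G$-spectra and the derived category of Weyl sheaves are equivalent as normed categories. The norm from an open subgroup $U$ is given on stalks by
\[
(N_U^G E)_K=\bigotimes_{KgU\in K\backslash G/U}E_{g^{-1}Kg\,\cap\, U}.
\]
Restriction along any continuous homomorphism $\alpha\colon G'\to G$ corresponds to pullback of sheaves along $K\mapsto\alpha(K)$.
\end{xxthm}

The norms that a ring is required to have are specified by a transfer system $\cO$ on the open subgroups of $G$. It determines a relation $H\preceq K$ on closed subgroups. For the complete transfer system, which allows all norms, $H\preceq K$ means that $H$ is open in $K$. Let $\AO$ be the abelian category of Weyl sheaves with transitive, equivariant and continuous linear maps $E_H\to E_K$ for $H\preceq K$. It has a stalkwise tensor product.

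\begin{xxthm}[Theorem \ref{thm:rings}]
For every profinite group $G$ and every transfer system $\cO$, the $\infty$-category of rational $\cO$-normed ring $G$-spectra is presented by the model category of commutative differential graded algebras in $\AO$.
\end{xxthm}

There are no countability or connectivity assumptions in this result.

We then measure the complexity of $\AO$. For $H\prec K$, let $(H,K)$ be the finite poset of those $J$ with $H\prec J\prec K$, and put
\[
d(H,K)=\max\{k\mid \widetilde H_{k-2}((H,K);\bQ)\neq0\},\qquad d(K,K)=0.
\]
The empty poset has reduced homology $\bQ$ in degree $-1$. If $(H,K)$ is rationally acyclic, then $d(H,K)$ is undefined and the pair is omitted from all suprema. Put $\delta(K)=0$ if $K$ is isolated in $\sub G$. Otherwise put $\delta(K)=n+1$ if $G$ has $\aleph_n$ open subgroups with $n$ finite, and $\delta(K)=\infty$ if it has at least $\aleph_\omega$.

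\begin{xxthm}[Theorem \ref{thm:dimension}]
For every profinite group $G$ and every transfer system $\cO$, the homological dimension of $\AO$ is
\[
\sup_{H\preceq K}\big(d(H,K)+\delta(K)\big).
\]
\end{xxthm}

When all norms are present the term $\delta$ can be removed, and the dimension detects analytic structure on the group. The \emph{rank} of a pro-$p$ group is the supremum of the minimal numbers of generators of its closed subgroups.

\begin{xxcor}[Corollary \ref{cor:complete}]
For the complete transfer system, the homological dimension of $\AO$ is the supremum of the corresponding dimensions for the finite quotients of $G$. It is finite if and only if some open subgroup of $G$ is a finite product of $p$-adic analytic pro-$p$ groups, for various primes $p$. If $G$ is pronilpotent, it is the sum of the ranks of the Sylow subgroups.
\end{xxcor}

The use of intervals to calculate homological dimension comes from the theory of incidence algebras, see Igusa and Zacharia \cite{IZ}. For finite abelian groups, the last formula matches the calculation for coefficient systems by Barnes, Bohmann, Hill and K\k{e}dziorek \cite{BBHK}.

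\subsection{Future questions}

We use the definition of normed rings from \cite{BH}. For finite groups, Lenz, Linskens and P\"utzst\"uck \cite{LLP} identify these with strictly commutative ring spectra. We do not prove such a point-set comparison for profinite groups, and it would be useful to have one.

One would also like an obstruction theory for constructing norms on a given rational ring spectrum. Corollary D suggests that this should be tractable for $p$-adic analytic groups, such as the Morava stabiliser groups.

\subsection{Strategy of the classification}

The classification is summarised by the following diagram, in which $\cD$ is the derived category of Weyl sheaves and the vertical functors are forgetful.
\[
\xymatrix@C+0.4cm{
\NAlg_\cO(\Sp)_\bQ\ar[r]^-{\Phi}_-{\simeq}\ar[d]&\NAlg_\cO(\cD)\ar[d]&\CAlg(\Ch(\AO))[\mathrm{qi}^{-1}]\ar[l]_-{\Theta}^-{\simeq}\ar[d]\\
\Sp(\ast)_\bQ\ar[r]^-{\Phi}_-{\simeq}&\cD(\ast)\ar@{=}[r]&\cD(\ast)
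}
\]
In Section \ref{sec:norms} we construct norms of sheaves and obtain $\Phi$ from a universal property. In Section \ref{sec:classification} we show that $\Theta$ is an equivalence. As in \cite{Wimmer}, this is reduced by monadicity to a calculation of free algebras, which is the main step. Section \ref{sec:dimension} calculates the homological dimension by filtering a bar resolution by subgroup index.

\section{Basics on Weyl sheaves and norms for profinite $G$}

Throughout, $G$ is a profinite group, subgroups are closed and $N$ denotes an open normal subgroup. A statement holds \emph{for small $N$} if it holds for all $N$ inside some fixed open subgroup. We write $\bF$ for the category of finite discrete $G$-sets. Sheaves are sheaves of $\bQ$-modules.

\subsection{Weyl sheaves}

The compact open sets $O(N,K)=\{L\in\sub G\mid LN=KN\}$ form a neighbourhood basis of $K$. Since $KN\in O(N,K)$, the open subgroups are dense, and every isolated point is an open subgroup. If $H\leqslant K$ has finite index, then $K\cap N\leqslant H$ for small $N$. In that case $J\mapsto JN$ is an isomorphism of subgroup intervals
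\begin{equation}\label{eq:interval}
[H,K]\cong[HN,KN].
\end{equation}

The action of $G$ on the sheaf space of a $G$-sheaf is required to be continuous. By compactness, a section $s$ over a compact open set is therefore fixed by some $N$. For such an $N$ we have the following.
\begin{equation}\label{eq:nearby}
\text{If $LN=KN$ and $k\in K$, then $L\cap kN\neq\emptyset$ and $ks=ls$ for all $l\in L\cap kN$.}
\end{equation}

\begin{definition}
For $X\in\bF$, let $\sub(X)=\{(K,x)\in\sub G\times X\mid x\in X^K\}$. Let $\cW(X)$ be the category of $G$-sheaves on $\sub(X)$ such that $K$ acts trivially on the stalk at $(K,x)$. Let $\cD(X)$ be the $\infty$-category obtained from $\Ch(\cW(X))$ by inverting quasi-isomorphisms.
\end{definition}

Thus $\cW=\cW(\ast)$ is the category of Weyl sheaves, and $\cW(G/U)$ is the same category for the group $U$. Colimits, kernels and tensor products are calculated on stalks. The stalk functors $\cD(X)\to\mathsf D(\bQ)$ preserve colimits and jointly detect equivalences.

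A map $f\colon X\to Y$ induces a finite covering $\sub(X)\to\sub(Y)$ and a pullback functor $f^*$. When $Y=\ast$ we write $E_X$ for $f^*E$. This functor has an exact left adjoint $X_!$, with
\[
(X_!M)_K=\bigoplus_{x\in X^K}M_{(K,x)}.
\]
The sheaf $P_X=X_!\bQ$ is locally constant and self-dual, with stalks $\bQ[X^K]$.

\begin{lemma}\label{lem:generators}
The sheaves $P_X$ are finitely generated projective generators of $\cW$.
\end{lemma}
\begin{proof}
We have $\Hom(P_X,E)=\Gamma(\sub(X),E_X)^G$. Sections over a profinite space, and invariants of discrete rational $G$-modules, are exact functors that preserve sums. So $P_X$ is finitely generated and projective.

Extend a germ $e\in E_K$ to an $N$-fixed section $s$ over some $O(N,K)$. The finitely many translates $ks$, for $k\in K$, agree at $K$. After shrinking $N$ we may therefore assume that $s$ is fixed by $KN$. Extending $s$ by zero over the subgroups of $KN$ gives a map $P_{G/KN}\to E$ whose image contains $e$.
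\end{proof}

Applying this to open subgroups, we see that each $\cD(X)$ is compactly generated and that its compact objects are its dualisable objects.

\subsection{Normed categories}\label{subsec:normed}

Let $\Span(\bF)$ be the $(2,1)$-category of spans. A \emph{normed category} is a functor from $\Span(\bF)$ to $\infty$-categories that preserves finite products, and a \emph{normed functor} is a natural transformation. The span $X\xleftarrow{g}Z\xrightarrow{f}Y$ acts by $f_\otimes g^*$. Norms along fold maps make each value symmetric monoidal, and all the functors $f_\otimes g^*$ are symmetric monoidal.

Let $\bF_+(X)$ be the category of finite $G$-sets over $X$ with a section, viewed as equivariant families $(A_x)_{x\in X}$ of pointed sets. This is a normed category, with $(f_\otimes A)_y=\bigwedge_{f(x)=y}A_x$. Bachmann and Hoyois construct a normed category $\Sp$ from $\bF_+$ by freely adjoining sifted colimits and then inverting the spheres $f_\otimes S^1$. We use the following form of their construction.

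\begin{proposition}[{\cite[Section 9, Lemma 4.1 and Subsection 6.1]{BH}}]\label{prop:universal}
Let $\cC$ be a normed category whose values have sifted colimits, preserved by all $f_\otimes g^*$. Suppose that the sifted-colimit extension of a normed functor $\bF_+\to\cC$ sends every $f_\otimes S^1$ to an invertible object. Then the functor factors uniquely through a normed functor $\Sp\to\cC$ that preserves sifted colimits.

If $\cC(X)$ is presentably symmetric monoidal and $\bF_+(X)\to\cC(X)$ preserves finite coproducts, then $\Sp(X)\to\cC(X)$ preserves all colimits.
\end{proposition}

The value $\Sp(G/U)$ is the $\infty$-category of genuine $U$-spectra. It agrees with the orthogonal model used in \cite{BS}, see \cite[Theorem A and the appendix]{BBB}.

\subsection{Transfer systems}

A \emph{transfer system} $\cO$ is a partial order $\preceq$ on the open subgroups that refines inclusion and is closed under conjugation and restriction. The last condition says that $U\preceq V$ implies $U\cap V'\preceq V'$ for open $V'\leqslant V$. For finite groups these encode the $N_\infty$-operads of Blumberg and Hill \cite{BlH}. The \emph{complete} transfer system is inclusion and the \emph{trivial} one is equality.

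For closed subgroups, write $H\preceq K$ if there are open subgroups $U\preceq V$ with $K\leqslant V$ and $H=K\cap U$. This extends the given relation.

\begin{lemma}\label{lem:transfer}
If $H\leqslant K$ has finite index, then $H\preceq K$ if and only if $HN\preceq KN$ for small $N$. The relation $\preceq$ is a partial order on $\sub G$, closed under conjugation and restriction. For $U$ open, the set $\sub_U=\{K\mid K\cap U\preceq K\}$ is open.
\end{lemma}
\begin{proof}
If $U\preceq V$ witnesses $H\preceq K$ and $N\leqslant U$, then $HN=KN\cap U\preceq KN$. Conversely, $H=K\cap HN$ for small $N$. This criterion gives transitivity, and the closure properties follow from the definition. If $K\in\sub_U$, choose $N\leqslant U$ with $KN\cap U=(K\cap U)N\preceq KN$. Then every subgroup of $KN$ lies in $\sub_U$.
\end{proof}

A map $f\colon X\to Y$ in $\bF$ is \emph{admissible} if $G_x\preceq G_{f(x)}$ for all $x$. A finite $K$-set $B$ is \emph{admissible} if $K_b\preceq K$ for all $b$. Let $\cB\subseteq\Span(\bF)$ be the subcategory of spans whose forward map is admissible. It contains $\bF^{\mathrm{op}}$ as the backward maps.

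\begin{definition}
An \emph{$\cO$-normed algebra} in a normed category $\cC$ is a section over $\cB$ of the associated cocartesian fibration that is cocartesian over $\bF^{\mathrm{op}}$. These form an $\infty$-category $\NAlg_\cO(\cC)$. We write $\NAlg_\cO(\Sp)_\bQ$ for the full subcategory of $\NAlg_\cO(\Sp)$ on the objects whose underlying $G$-spectrum is rational.
\end{definition}

So a normed algebra is an object $R\in\cC(\ast)$ with coherent maps $f_\otimes R_X\to R_Y$ for admissible $f$. For the complete transfer system this is the definition of \cite[Section 9]{BH}.

\section{Spans and norms of Weyl sheaves}\label{sec:norms}

In this section we make $\cD$ into a normed category and compare it with $\Sp$. For finite groups the formula for the norm below appears in \cite[Section 3]{BDL}.

\subsection{The norm of a sheaf}

Let $f\colon X\to Y$ be a map in $\bF$, let $E\in\Ch(\cW(X))$ and let $(K,y)\in\sub(Y)$. For a $K$-orbit $\omega\subseteq f^{-1}(y)$, define
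\[
E_\omega=\Big(\prod_{x\in\omega}E_{(K_x,x)}\Big)^K.
\]
The Weyl condition says that each projection $E_\omega\to E_{(K_x,x)}$ is an isomorphism. Using the unordered tensor product of chain complexes, put
\begin{equation}\label{eq:norm}
(f_\otimes E)_{(K,y)}=\bigotimes_{\omega\in K\backslash f^{-1}(y)}E_\omega .
\end{equation}

To topologise these stalks, choose $N$ acting trivially on $X$ and $Y$. Every $L\in O(N,K)$ has the same orbits on $f^{-1}(y)$ as $K$. A choice of $x$ in each orbit identifies \eqref{eq:norm}, over $O(N,K)\times\{y\}$, with the tensor product of the pullbacks of $E$ along the continuous maps $L\mapsto(L_x,x)$. We give it the topology of that sheaf.

This does not depend on the choices. Indeed, let $s$ be a section of $E$ near $(K_x,x)$ and let $k\in K$. By \eqref{eq:nearby}, for $L$ close to $K$, the element of $E_\omega$ with $x$-component $s(L_x,x)$ has $kx$-component $(ks)(L_{kx},kx)$. So changing $x$ to $kx$ takes local sections to local sections. The group $G$ permutes these local sections, and each is locally fixed by an open subgroup, so the action is continuous. Finally, $K$ acts trivially on each $E_\omega$. Thus $f_\otimes E\in\Ch(\cW(Y))$.

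\begin{proposition}\label{prop:normedsheaves}
The functors $f_\otimes g^*$ make $X\mapsto\Ch(\cW(X))$ and $X\mapsto\cD(X)$ into normed categories. Localisation is a normed functor between them, and in $\cD$ all the functors $f_\otimes g^*$ preserve sifted colimits.
\end{proposition}
\begin{proof}
Base change does not alter the $K$-set $f^{-1}(y)$, so it commutes with \eqref{eq:norm}. For $X\xrightarrow{f}Y\xrightarrow{h}Z$, the $K$-orbits of $(hf)^{-1}(z)$ lying over the orbit of $y$ correspond to the $K_y$-orbits of $f^{-1}(y)$. Since $(K_y)_x=K_x$, this gives $h_\otimes f_\otimes\cong(hf)_\otimes$. These isomorphisms respect the local sections described above.

For any composable sequence of spans, a stalk of the composite functor is in this way a tensor product indexed by the $K$-orbits in a fibre of the iterated pullback. Every comparison isomorphism is reindexing along the canonical bijection of these sets of orbits. The coherence diagrams therefore commute on stalks, and we have a pseudofunctor on $\Span(\bF)$. It preserves finite products, and the norm along a fold map is the usual tensor product.

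By \eqref{eq:norm} and the K\"unneth theorem, norms preserve quasi-isomorphisms, so the structure passes to $\cD$. Finite tensor products in $\mathsf D(\bQ)$ commute with sifted colimits, so the last claim can be checked on stalks.
\end{proof}

\subsection{Comparison with spectra}

\begin{theorem}\label{thm:normedmodel}
There is a normed functor $\Phi\colon\Sp\to\cD$ that induces an equivalence $\Sp(X)_\bQ\simeq\cD(X)$ for every $X\in\bF$. For a continuous homomorphism $\alpha\colon G'\to G$ of profinite groups, it carries restriction along $\alpha$ to pullback along $K\mapsto\alpha(K)$, compatibly with norms.
\end{theorem}
\begin{proof}
Send $A\in\bF_+(X)$ to the locally constant sheaf whose stalk at $(K,x)$ is the reduced linearisation of $A_x^K$. The bijections
\[
\Big(\bigwedge_{x\in f^{-1}(y)}A_x\Big)^K\cong\bigwedge_{Kx\in K\backslash f^{-1}(y)}A_x^{K_x}
\]
commute with the reindexing used above, so this is a normed functor $\bF_+\to\cD$. It preserves finite coproducts, so its extension sends $S^1$ to $\bQ[1]$. Hence it sends $f_\otimes S^1$ to $f_\otimes(\bQ[1])$, which is invertible. Proposition \ref{prop:universal} gives $\Phi$, and each component preserves colimits. As $\cD(X)$ is $\bQ$-linear, $\Phi$ factors through $\Sp(X)_\bQ$.

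To prove that this is an equivalence, we may decompose $X$ into orbits and replace $G$ by an open subgroup. So assume $X=\ast$. The spectra $\Sigma^\infty A_+$, for $A\in\bF$, are self-dual compact generators, and $\Phi$ sends them to the compact generators $P_A$. By duality it suffices to show that
\begin{equation}\label{eq:marks}
\pi_*^G(\Sigma^\infty A_+)\otimes\bQ\longrightarrow\Gamma(\sub G,P_A)^G
\end{equation}
is an isomorphism. By \cite[Theorems 2.14 and 3.11]{BS}, the left side lies in degree zero and has a basis given by the isomorphism classes of spans $\ast\leftarrow G/U\xrightarrow{a}A$. The transfer is dual to the projection $G/U_+\to S^0$, under the self-duality whose evaluation is the pointed map detecting the diagonal. So $\Phi$ sends this span to the section
\[
K\longmapsto\sum_{y\in(G/U)^K}[a(y)].
\]

Every section of $P_A$ is pulled back from $\sub(G/N)$ for some $N$ acting trivially on $A$. Fix such an $N$. The invariant sections pulled back from $\sub(G/N)$, and the spans with $N\leqslant U$, both have bases indexed by conjugacy classes of pairs $(U,a)$ with $N\leqslant U$ and $a\in A^U$. In these bases the displayed map is triangular with respect to the order of $U/N$, and has non-zero diagonal. Taking the union over $N$ proves that \eqref{eq:marks} is an isomorphism.

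Now consider $\alpha$. On a $G$-set, a subgroup $K\leqslant G'$ has the same orbits and fixed points as $\alpha(K)$, and $\alpha(K_x)=\alpha(K)_x$. So pullback of sheaves is a normed functor, and it commutes with the functors from $\bF_+$. The last statement follows from the uniqueness in Proposition \ref{prop:universal}.
\end{proof}

In particular, norms preserve rational equivalences, so $\Sp_\bQ$ is a normed category equivalent to $\cD$. The stalk of $\Phi E$ at $K$ is the rationalised geometric $K$-fixed points of $E$: both are the colimit-preserving symmetric monoidal extension of $A_+\mapsto\bQ[A^K]$.

\begin{corollary}
In $\Sp_\bQ$, norms preserve Eilenberg--Mac~Lane spectra. The norm $M\mapsto\underline\pi_0(N_U^GHM)$ on rational Mackey functors corresponds to the functor \eqref{eq:norm} on Weyl sheaves.
\end{corollary}
\begin{proof}
For rational $E$ we have $\pi_k^U(E)=\Hom(P_{G/U},H_k\Phi E)$. So Eilenberg--Mac~Lane spectra correspond to sheaves in degree zero, and \eqref{eq:norm} preserves these.
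\end{proof}

This is the norm that underlies the equivariant tensor product of Hill and Mazur \cite{HM}.

\begin{corollary}\label{cor:phialg}
For every transfer system, $\Phi$ induces an equivalence $\NAlg_\cO(\Sp)_\bQ\simeq\NAlg_\cO(\cD)$.
\end{corollary}
\begin{proof}
The functor $\Phi$ is a map of cocartesian fibrations over $\cB$ with fully faithful right adjoints on fibres. By the dual of \cite[Proposition 7.3.2.6]{HA} it has a right adjoint over $\cB$, which is fully faithful with image the rational objects. This adjoint preserves cocartesian edges over $\bF^{\mathrm{op}}$, since restriction preserves rational spectra. Now pass to sections.
\end{proof}

\section{The classification}\label{sec:classification}

Fix a transfer system $\cO$. It remains to replace the homotopy coherent objects of $\NAlg_\cO(\cD)$ by strict algebra.

\subsection{Weyl sheaves with norm maps}

\begin{definition}\label{def:normedsheaf}
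An object of $\AO$ is a Weyl sheaf $E$ with linear maps $n_H^K\colon E_H\to E_K$, for $H\preceq K$, such that:
\begin{enumerate}
\item $n_K^K$ is the identity and $n_H^Kn_J^H=n_J^K$,
\item $g\,n_H^K=n_{gHg^{-1}}^{gKg^{-1}}\,g$ for all $g\in G$,
\item for each open subgroup $U$ and local section $s$ of $E$, the section $K\mapsto n_{K\cap U}^K\,s(K\cap U)$ is continuous on the open subset of $\sub_U$ where it is defined.
\end{enumerate}
Morphisms are maps of Weyl sheaves commuting with the $n_H^K$. The tensor product is that of Weyl sheaves, with the maps $n_H^K\otimes n_H^K$.
\end{definition}

A commutative differential graded algebra (cdga) in $\AO$ is thus a Weyl sheaf of cdgas whose norm maps are unital maps of cdgas. We write $V/K$ for the coinvariants of a $K$-module $V$.

\begin{lemma}\label{lem:T}
The forgetful functor $\AO\to\cW$ has an exact left adjoint $T$, with
\[
(TE)_K=\Big(\bigoplus_{H\preceq K}E_H\Big)\Big/K.
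\]
The category $\AO$ is Grothendieck abelian with projective generators $TP_X$. Its colimits and kernels are calculated on stalks.
\end{lemma}
\begin{proof}
First form a $G$-sheaf with stalks $\bigoplus_{H\preceq K}E_H$. Its local sections are the finite sums of sections $K\mapsto s(K\cap U)$, placed in the summand $K\cap U$, with $s$ and $U$ as in Definition \ref{def:normedsheaf}. The condition $K\cap U=K\cap U'$ is open and closed in $K$. So a sum that vanishes at a point vanishes nearby, and we do obtain a sheaf.

By \eqref{eq:nearby}, the subspaces spanned by the elements $kv-v$, for $k\in K$ and $v$ in the stalk at $K$, form a subsheaf. The quotient is a Weyl sheaf $TE$. By construction, a map $TE\to E'$ of Weyl sheaves is a family of maps $E_H\to E'_K$ satisfying the analogues of (2) and (3).

The inclusion of the summand $H=K$ and transitivity of $\preceq$ make $T$ a monad. Its multiplication is continuous because $(K\cap U)\cap U'=K\cap(U\cap U')$. Its algebras are exactly the objects of $\AO$. The stalk formula shows that $T$ is exact and preserves colimits, and the remaining claims follow.
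\end{proof}

Give $\Ch(\cW)$ the projective model structure, and let $\cM$ be the category of cdgas in $\AO$. The forgetful functor $\cM\to\Ch(\cW)$ has left adjoint $\Sym T$.

\begin{lemma}\label{lem:model}
The category $\cM$ has a combinatorial model structure whose weak equivalences are the quasi-isomorphisms and whose fibrations are the stalkwise surjections. The forgetful functor $\cM_\infty\to\cD(\ast)$ from its underlying $\infty$-category preserves sifted colimits.
\end{lemma}
\begin{proof}
The category $\cM$ is locally presentable and the forgetful functor preserves filtered colimits. Every object $R$ is fibrant and has the path object $R\otimes\bQ[t,dt]$. So the model structure lifts from $\Ch(\cW)$, by \cite[Lemma 2.3]{SS}.

The stalk at $K$ is a colimit-preserving functor from $\cM$ to rational cdgas. It preserves weak equivalences and sends each generating cofibration to $\Sym$ of an injection of chain complexes. Hence it is a left Quillen functor. Sifted homotopy colimits of rational cdgas are calculated on underlying complexes, by \cite[Proposition 7.1.4.11 and Corollary 3.2.3.2]{HA}. The last claim now follows by checking on stalks.
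\end{proof}

For $R\in\cM$ and admissible $f\colon X\to Y$, define $f_\otimes R_X\to R_Y$ on the stalk at $(K,y)$ by
\begin{equation}\label{eq:theta}
\bigotimes_{Kx\in K\backslash f^{-1}(y)}r_x\longmapsto\prod_{Kx}n_{K_x}^K(r_x),\qquad r_x\in R_{K_x}.
\end{equation}
This is independent of the orbit representatives by (2) and the Weyl condition, and it is continuous by (3). It commutes with base change. It respects composition by (1) and multiplicativity of the norm maps. So $R$ is a normed algebra in $\Ch(\cW(-))$, and localising gives a functor
\[
\Theta\colon\cM_\infty\longrightarrow\NAlg_\cO(\cD)
\]
over $\cD(\ast)$.

\subsection{Free normed algebras}

We show that $\Theta$ preserves free objects. Norms do not preserve all colimits, so we first pass to presheaves, a device used for motivic spectra in \cite[Section 16]{BH}.

Let $\cC(X)\subseteq\cD(X)$ be the compact objects. They are the dualisable objects, so restrictions and norms preserve them. Let $\cP(X)$ be the $\infty$-category of presheaves of spaces on $\cC(X)$, with restrictions and norms extended so as to preserve all colimits. By Proposition \ref{prop:normedsheaves}, $\cD=\operatorname{Ind}\cC$ is a full subfunctor of $\cP$. Let $|{-}|\colon\cP(X)\to\cD(X)$ be the colimit-preserving extension of the inclusion of $\cC(X)$. It commutes with restrictions and is the identity on $\cD(X)$.

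Write $\Sect(\cB)$ and $\Sect(\bF^{\mathrm{op}})$ for the $\infty$-categories of all sections of $\cP$. Their colimits are pointwise. We regard $\NAlg_\cO(\cD)$ as a full subcategory of the first. We regard $\cD(\ast)$ as a full subcategory of the second, via $E\mapsto(E_X)_X$.

Restriction $\Sect(\cB)\to\Sect(\bF^{\mathrm{op}})$ is conservative and preserves colimits. It has a left adjoint $L$, given by relative left Kan extension \cite[Section 4.3]{HTT}, and so it is monadic. The value of $LA$ at $X$ is a colimit over the spans $Y\leftarrow Z\to X$. Sending such a span to its forward part is left adjoint to the inclusion of the forward maps, so these are cofinal. Thus
\begin{equation}\label{eq:L}
(LA)(X)=\colim_{p\colon Z\to X}p_\otimes A(Z),
\end{equation}
where the colimit is over the groupoid $\Gamma_X$ of admissible maps to $X$. The structure maps of $LA$ over $\bF^{\mathrm{op}}$ are induced by pullback of $p$. We also write $L$ for the monad.

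Define the \emph{stalk} of $A\in\Sect(\bF^{\mathrm{op}})$ at $K\in\sub G$ by
\[
A_K=\colim_N\,|A(G/KN)|_{(K,\,eKN)}\in\mathsf D(\bQ).
\]
This preserves colimits in $A$, and is the usual stalk on $\cD(\ast)$. A \emph{stalk equivalence} is a map inducing equivalences on all stalks.

\begin{lemma}\label{lem:detect}
If $A\to A'$ is a stalk equivalence and $E\in\cD(\ast)$, then $\Map(A',E)\to\Map(A,E)$ is an equivalence.
\end{lemma}
\begin{proof}
For $M\in\cC(X)$, the functor $A\mapsto A(X)(M)$ is corepresented by the section $X_\sharp M$ with
\[
(X_\sharp M)(Y)=\coprod_{f\colon Y\to X}f^*M.
\]
These functors preserve colimits and jointly detect equivalences, so the $X_\sharp M$ generate $\Sect(\bF^{\mathrm{op}})$ under colimits. We have $\Map(X_\sharp M,E)=\Map(M,E_X)=\Map(X_!M,E)$. Hence the inclusion of $\cD(\ast)$ has a left adjoint $\ell$, with $\ell(X_\sharp M)=X_!M$.

The unit gives a map $A_K\to(\ell A)_K$, and both sides preserve colimits in $A$. Since $\colim_N\Hom_\bF(G/KN,X)=X^K$, for $A=X_\sharp M$ this map is the identity of $\bigoplus_{x\in X^K}M_{(K,x)}$. So it is always an equivalence, and $\ell$ inverts stalk equivalences.
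\end{proof}

Call a section $A$ \emph{Segal} if, whenever $Z=Z_1\amalg\dots\amalg Z_r$ with $r\geqslant0$ and $M_i\in\cC(Z_i)$, the map
\[
A(Z)(M_1,\dots,M_r)\longrightarrow\prod_iA(Z_i)(M_i)
\]
is an equivalence. That is, $A(Z)$ is the external product of the presheaves $A(Z_i)$. Objects of $\cD(\ast)$ are Segal.

\begin{lemma}\label{lem:segal}
If $A$ is Segal, then so is $LA$. Moreover, $(LA)_K$ is naturally a colimit over the groupoid of admissible finite $K$-sets, in which the term for $B=\coprod_iK/H_i$ is naturally equivalent to $\bigotimes_iA_{H_i}$. In particular, $L$ preserves stalk equivalences between Segal sections.
\end{lemma}
\begin{proof}
We have $\Gamma_{X\amalg X'}=\Gamma_X\times\Gamma_{X'}$ and $\Gamma_\emptyset=\ast$. External products preserve colimits in each variable and commute with products of left Kan extensions. So \eqref{eq:L} shows that $LA$ is Segal.

By \eqref{eq:L}, the stalk $(LA)_K$ is the colimit of $|p_\otimes A(Z)|_{(K,eKN)}$ over the Grothendieck construction of $N\mapsto\Gamma_{G/KN}$. Taking the fibre of $p$ over $eKN$ maps this category to the groupoid of admissible $K$-sets. We may calculate the colimit by first taking colimits over the homotopy fibres of this map.

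The homotopy fibre over $B=\coprod_iK/H_i$ is the directed preorder of extensions of $B$ to an admissible $KN$-set. For small $N$, Lemma \ref{lem:transfer} gives the extension
\[
p_N\colon Z_N=\coprod_iG/H_iN\longrightarrow G/KN.
\]
These are cofinal, because small $N$ act trivially on any given extension.

By \eqref{eq:norm}, the stalk of $(p_N)_\otimes(M_1,\dots,M_r)$ at $(K,eKN)$ is $\bigotimes_i(M_i)_{(H_i,eH_iN)}$. Extending by colimits in each variable, and using the Segal condition, gives
\[
|(p_N)_\otimes A(Z_N)|_{(K,eKN)}\simeq\bigotimes_i|A(G/H_iN)|_{(H_i,eH_iN)}.
\]
The colimit over $N$ is $\bigotimes_iA_{H_i}$.
\end{proof}

\begin{proposition}\label{prop:free}
For $E\in\Ch(\cW)$, the normed algebra $R=\Theta(\Sym TE)$ is free on $E\in\cD(\ast)$.
\end{proposition}
\begin{proof}
The map $E\to R$ extends to a map $LE\to R$ in $\Sect(\cB)$. We first show that this is a stalk equivalence. A finite $K$-set has a finite automorphism group, and rationally homotopy orbits for finite groups are coinvariants. By Lemma \ref{lem:segal} and \eqref{eq:theta}, the effect on the homology of stalks is therefore that of the multiplication map
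\[
\bigoplus_{[B]}\Big(\bigotimes_{Kb\in K\backslash B}E_{K_b}\Big)\Big/\operatorname{Aut}_K(B)\longrightarrow\Sym\Big(\bigoplus_{(H)\preceq K}E_H/W_KH\Big).
\]
Here $[B]$ runs over isomorphism classes of admissible $K$-sets, $(H)$ runs over $K$-conjugacy classes, and $W_KH=N_K(H)/H$. If $B$ has $m_H$ orbits of type $K/H$, then $\operatorname{Aut}_K(B)=\prod_{(H)}W_KH\wr\Sigma_{m_H}$. The summand for $B$ is thus $\bigotimes_{(H)}\Sym^{m_H}(E_H/W_KH)$, and the map is an isomorphism.

Both $LE$ and $R$ are Segal. By Lemma \ref{lem:segal}, $L^k(LE)\to L^kR$ is a stalk equivalence for every $k\geqslant0$. For $R'\in\NAlg_\cO(\cD)$, the bar resolution and Lemma \ref{lem:detect} now give
\[
\Map(R,R')\simeq\Tot\Map(L^\bullet R,R')\simeq\Tot\Map(L^\bullet LE,R')\simeq\Map(LE,R'),
\]
where the two middle terms use maps in $\Sect(\bF^{\mathrm{op}})$. The last term is $\Map_{\cD(\ast)}(E,R')$.
\end{proof}

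\subsection{Monadicity}

\begin{theorem}\label{thm:rings}
For every profinite group $G$ and transfer system $\cO$, there are equivalences
\[
\NAlg_\cO(\Sp)_\bQ\xrightarrow{\ \Phi\ }\NAlg_\cO(\cD)\xleftarrow{\ \Theta\ }\cM_\infty
\]
compatible with the forgetful functors.
\end{theorem}
\begin{proof}
The first is Corollary \ref{cor:phialg}. Consider the forgetful functors from $\cM_\infty$ and $\NAlg_\cO(\cD)$ to $\cD(\ast)$. Both are conservative. Both sources have sifted colimits, and both functors preserve them. For $\cM_\infty$ this is Lemma \ref{lem:model}. For $\NAlg_\cO(\cD)$ it holds because sifted colimits of sections are pointwise, by Proposition \ref{prop:normedsheaves}, and preserve the cocartesian condition.

By Proposition \ref{prop:free}, both forgetful functors have left adjoints and $\Theta$ commutes with these. These are the hypotheses of \cite[Corollary 4.7.3.16]{HA}, so $\Theta$ is an equivalence.
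\end{proof}

\begin{example}
Let $G=\bZ_p$ with the complete transfer system. A rational normed ring is modelled by:
\begin{itemize}
\item an equivariant tower of cdgas $R_0\leftarrow R_1\leftarrow\cdots$, where $G$ acts on $R_k$ through $\bZ/p^k$,
\item a cdga $R_\infty$ with a discrete $G$-action,
\item an equivariant map of cdgas $R_\infty\to\colim_m\prod_{k\geqslant m}R_k$.
\end{itemize}
Here $R_k$ is the stalk at $p^k\bZ_p$ and $R_\infty$ is the stalk at the trivial subgroup. There is no norm map from $R_\infty$ to any $R_k$.
\end{example}

\begin{example}
Let $Z\subseteq\sub G$ be closed and invariant. The constant sheaf on $Z$, extended by zero, models a localisation of the rational sphere. Norm maps are unital, so if this ring admits $\cO$-norms, then $H\preceq K\in Z$ implies $H\in Z$. Conversely, under that condition it is a quotient of the unit in $\cM$. Every subgroup of $K$ is a limit of open subgroups of $K$. So the ring admits all norms exactly when $Z$ is closed under passage to subgroups.
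\end{example}

\section{Homological dimension of Weyl sheaves with norm maps}\label{sec:dimension}

The \emph{homological dimension} of an abelian category is the supremum of the $j$ for which $\Ext^j$ is non-zero. We write $\pd$ for projective dimension and $\Fr(V)$ for the Frattini subgroup of $V$. The \emph{support} of a sheaf is the set of points with non-zero stalk.

\subsection{The underlying sheaves}

We need two estimates in $\cW$. The first adapts the classical cardinality bound for von Neumann regular rings, compare Osofsky \cite{Os68}. It uses Auslander's lemma \cite{Aus}: an object with a continuous well-ordered filtration whose quotients have $\pd\leqslant m$ itself has $\pd\leqslant m$.

\begin{lemma}\label{lem:upper}
If $G$ has at most $\aleph_n$ open subgroups, then $\cW$ has homological dimension at most $n+1$. For any $G$, a Weyl sheaf supported on isolated points is projective, and a projective Weyl sheaf has open support.
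\end{lemma}
\begin{proof}
A map $P_Y\to P_X$ is pulled back from some $G/N$, whose category of Weyl sheaves is semisimple. So its image is a summand of $P_X$. Every subobject of $P_X$ is a sum of at most $\aleph_n$ such images.

We claim that a sum of at most $\aleph_m$ such images has $\pd\leqslant m$. For $m=0$ it is the union of a sequence of summands, and so is projective. For $m>0$ it is the union of a continuous chain of sums of at most $\aleph_{m-1}$ images. By induction the successive quotients have $\pd\leqslant m$, and Auslander's lemma applies. Thus quotients of $P_X$ have $\pd\leqslant n+1$. Every object is filtered by such quotients, which proves the first statement.

A sheaf supported on isolated points is the sum of its restrictions to their conjugacy classes. Each class is finite, open and closed, and contributes a semisimple direct factor of $\cW$. This gives the second statement. Finally, a projective is a subsheaf of a sum of locally constant sheaves, where a non-zero germ remains non-zero nearby.
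\end{proof}

For the second estimate we use a theorem of Osofsky \cite{Os70}. Let $(e_i)$ be a family of $\aleph_n$ idempotents in a commutative ring such that $\prod_{i\in F}e_i\prod_{j\in F'}(1-e_j)\neq0$ for all disjoint finite sets $F$ and $F'$. Then the ideal they generate has projective dimension $n$.

\begin{lemma}\label{lem:lower}
Suppose that $G$ has at least $\aleph_n$ open subgroups, with $n\geqslant1$. Then $\sub G$ has no isolated points. A non-zero Weyl sheaf $E$ supported on the conjugacy class of an open subgroup $V$ has $\pd E\geqslant n+1$.
\end{lemma}
\begin{proof}
We construct a Cantor cube of subgroups through $V$. Put $\kappa=\omega_n$.

If $D$ is normal in $V$ and $V/D$ has fewer than $\kappa$ open subgroups, then $D\not\leqslant\Fr(V)$. Indeed, $V/D$ is a quotient of a free profinite group with fewer than $\kappa$ open subgroups. The quotient map lifts to $V$, and the lift would be onto if $D\leqslant\Fr(V)$. See \cite[Sections 2.6, 2.8 and 7.6]{RZ}.

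We can therefore choose maximal open subgroups $M_\alpha$ of $V$, for $\alpha<\kappa$, with cores $C_\alpha$ in $V$, such that
\[
D_\alpha=\bigcap_{\beta<\alpha}C_\beta\not\leqslant M_\alpha.
\]
For a limit ordinal $\alpha$, compactness shows that the open subgroup $D_\alpha C_\alpha$ contains $D_\beta$ for some $\beta<\alpha$. By Fodor's lemma, one $\beta$ works for $\kappa$ many $\alpha$. As $V/D_\beta$ has fewer than $\kappa$ open subgroups, $D_\alpha C_\alpha$ is a fixed group $D$ for all $\alpha$ in a set $I$ of size $\kappa$.

For $\alpha\in I$ we have $M_\alpha D=V$, by maximality. The subgroup $D_\alpha\leqslant D$ maps onto $D/C_\alpha$ and trivially to $D/C_\gamma$ for earlier $\gamma\in I$. By induction over finite subsets of $I$ and compactness, the map $D\to\prod_{\alpha\in I}D/C_\alpha$ is onto.

For $S\subseteq I$ put $h(S)=\bigcap_{\alpha\in S}M_\alpha$ and $C_S=\bigcap_{\alpha\in S}C_\alpha$, with $h(\emptyset)=C_\emptyset=V$. We claim that
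\[
h(S)C_F=h(S\cap F)\qquad\text{for finite }F\subseteq I.
\]
The left side is contained in the right. Given $v\in h(S\cap F)$, the previous paragraph provides $u\in D\cap C_F$ with $vu\in M_\alpha$ for every $\alpha\in S\setminus F$. Then $vu\in h(S)$, which proves the claim. Every $h(S)$ contains $C_I$, and every open subgroup containing $C_I$ contains some $C_F$. So the claim shows that $h\colon2^I\to\sub G$ is continuous.

For $S\neq\emptyset$ the group $h(S)$ is a proper subgroup of $V$. Hence $V$ is not isolated, and since $V$ was any open subgroup, no point is isolated. Also, $\emptyset$ is the only point that $h$ sends to a conjugate of $V$.

Let $\Lambda$ be the ring of locally constant functions $2^I\to\bQ$. The functor $\Gamma(2^I,h^*(-))$ from $\cW$ to $\Lambda$-modules is exact and preserves sums. It sends each locally constant sheaf $P_X$ to a projective, so it preserves projectives. It sends $E$ to a non-zero sum of copies of $\Lambda/\mathfrak m$, where $\mathfrak m$ is the ideal of functions vanishing at $\emptyset$. This ideal is generated by the coordinate idempotents. Osofsky's theorem gives $\pd\Lambda/\mathfrak m=n+1$.
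\end{proof}

\subsection{The bar resolution}

The index $|K:K\cap U|$ is locally constant in $K$. So $T$ is graded by index, and $T=\mathrm{Id}\oplus\Tb$, where $\Tb$ is the part of index greater than one. For $E\in\AO$, the normalised bar resolution $B(E)\to E$ has terms $B_k(E)=T\,\Tb^kE$, and
\[
(\Tb^kE)_K=\Big(\bigoplus_{H_k\prec\dots\prec H_1\prec H_0=K}E_{H_k}\Big)\Big/K.
\]
Give the summand for a chain the \emph{weight} $|H_0:H_k|$. The inner face maps delete one of $H_1,\dots,H_{k-1}$ and preserve weight. The two outer face maps lower it.

Let $C^i(E)$ be the bounded complex of Weyl sheaves formed by the weight $i$ parts of the $\Tb^kE$, with the alternating sum of the inner faces as differential. The terms of weight at most $i$ form a subcomplex $F_i\subseteq B(E)$, and
\[
F_i/F_{i-1}=T\,C^i(E).
\]
We have $C^1(E)=E$. For $i>1$, the chains from $H$ to $K$ form the augmented simplicial chain complex of $(H,K)$, shifted by two. As coinvariants are exact,
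\begin{equation}\label{eq:homology}
H_k(C^i(E))_K=\Big(\bigoplus_{H\prec K,\ |K:H|=i}\widetilde H_{k-2}((H,K);\bQ)\otimes E_H\Big)\Big/K.
\end{equation}

\begin{theorem}\label{thm:dimension}
The homological dimension of $\AO$ is $\sup_{H\preceq K}\big(d(H,K)+\delta(K)\big)$.
\end{theorem}
\begin{proof}
\emph{The upper bound.} Suppose that the supremum $m$ is finite, and take $E,E'\in\AO$. By \eqref{eq:homology}, every $K$ in the support of $H_k(C^i(E))$ satisfies $k+\delta(K)\leqslant m$. By Lemma \ref{lem:upper}, this sheaf is zero or has projective dimension at most $m-k$. Since $T$ and its right adjoint are exact,
\[
\RHom_{\AO}(F_i/F_{i-1},E')\simeq\RHom_\cW(C^i(E),E'),
\]
and this has no cohomology above degree $m$.

By induction the same holds for each $\RHom(F_i,E')$, and the maps in the tower of their $m$th cohomology groups are onto. So that tower has zero $\lim^1$. The Milnor sequence gives $\Ext^j(E,E')=0$ for $j>m$.

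\emph{The lower bound.} Suppose now that the homological dimension $m$ is finite. Take $H\preceq K$ with $d(H,K)=e$. We must show that $e+\delta(K)\leqslant m$. If $G$ has uncountably many open subgroups, then $\delta$ is constant by Lemma \ref{lem:lower}. In that case we use \eqref{eq:interval} and Lemma \ref{lem:transfer} to replace $H$ and $K$ by open subgroups with the same value of $d$.

Choose $N$ with $K\cap N\leqslant H$. Let $E$ be the restriction of $P_{G/HN}$ to the conjugacy class of $H$, a closed set, extended by zero. Make it an object of $\AO$ by declaring all norm maps along proper inclusions to be zero. This is continuous because the condition $L\leqslant U$ is open and closed in $L$.

Put $C=\bigoplus_iC^i(E)$. The stalk $E_H$ contains the regular representation of $W_KH$. So $H_e(C)_K\neq0$, by \eqref{eq:homology} if $H\neq K$ and directly if $H=K$.

Let $Q\colon\AO\to\cW$ send $E'$ to the cokernel of $\Tb E'\to E'$. Then $QT=\mathrm{Id}$, so $Q$ preserves projectives. The functor $T$ preserves projective resolutions, so its values are $Q$-acyclic. Hence $QB(E)$ calculates the left derived functor of $Q$ on $E$. The first face map vanishes after applying $Q$, and the last vanishes by our choice of norms, so $QB(E)=C$. It follows that $C$ is quasi-isomorphic to a complex of projectives in degrees $0,\dots,m$.

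In particular $e\leqslant m$, which suffices if $K$ is isolated. More generally, whenever $C$ is quasi-isomorphic to its homology we have
\begin{equation}\label{eq:formal}
e+\pd H_e(C)\leqslant m.
\end{equation}
Assume from now on that $K$ is not isolated.

Suppose that $G$ has countably many open subgroups. Then $\cW$ is hereditary by Lemma \ref{lem:upper}, so \eqref{eq:formal} applies. The support of $H_e(C)$ contains $K$ and consists of subgroups containing a conjugate of $H$ with finite index. If $H$ is open, this support is finite and contains a non-isolated point. If $H$ is not open, it misses the dense set of open subgroups. In neither case is it open. So $\pd H_e(C)\geqslant1=\delta(K)$, by Lemma \ref{lem:upper}.

Suppose that $G$ has uncountably many open subgroups, so that $H$ is open. Then $C$ is supported on a finite invariant set of open subgroups. Weyl sheaves supported on this set form a semisimple category. So \eqref{eq:formal} applies, and $H_e(C)$ has a non-zero summand supported on the conjugacy class of $K$. Lemma \ref{lem:lower} gives $\pd H_e(C)\geqslant\delta(K)$.
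\end{proof}

\begin{remark}
For the trivial transfer system $\AO=\cW$, and the theorem disagrees with the Cantor--Bendixson formula of \cite[Theorem B]{BS}. For distinct primes $p$ and $q$, the space $\sub(\bZ_p\times\bZ_q)$ is scattered of rank $3$, whereas Lemma \ref{lem:upper} bounds the dimension by $1$. We have made no use of that formula, and the classification \cite[Theorem A]{BS} does not depend on it.
\end{remark}

\subsection{The case of the complete transfer system}

From now on $\cO$ is complete, so $(H,K)$ is the open interval in the subgroup lattice. We use the complementation formula of Bj\"orner and Walker \cite{BW}. If $x$ lies in the proper part $(\hat0,\hat1)$ of a finite lattice and its complements form an antichain, then
\[
(\hat0,\hat1)\simeq\bigvee_{y}\Sigma\big((\hat0,y)*(y,\hat1)\big),
\]
where $y$ runs over the complements of $x$.

\begin{lemma}\label{lem:supplement}
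Suppose that $d(H,K)=e$, that $K$ is not isolated and that $K\cap N\leqslant H$. Then there is an open subgroup $U'\leqslant KN$ with $d(U',KN)\geqslant e+1$.
\end{lemma}
\begin{proof}
Put $U=HN$ and $V=KN$. The set $O(N,K)$ has more than one point, so it contains a proper subgroup of $V$. Hence there is a maximal open subgroup $M$ of $V$ with $MN=V$. Put $U'=M\cap U$. Then $U'N=U$, and \eqref{eq:interval} gives $[U',M]\cong[U,V]\cong[H,K]$.

If $H=K$, then $U'=M$ and $d(M,V)=1$. Otherwise $U'<U<V$. A complement $J$ of $U$ in $[U',V]$ satisfies $JN=V$ and $J\cap U=U'$, so $|J:U'|=|V:U|$. The complements therefore form an antichain. One of them is $M$, and $(M,V)$ is empty. Thus $\Sigma(U',M)\cong\Sigma(H,K)$ is a wedge summand of $(U',V)$, up to homotopy.
\end{proof}

The connection between isolated subgroups and Frattini subgroups used below is due to Gartside and Smith \cite{GS}.

\begin{corollary}\label{cor:complete}
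Let $\cO$ be the complete transfer system, and let $w(G)$ be the supremum of $d(U,V)$ over open subgroups $U\leqslant V$.
\begin{enumerate}
\item The homological dimension of $\AO$ is $w(G)=\sup_Nw(G/N)$.
\item If $G$ is pronilpotent with Sylow subgroups $G_p$, then $w(G)=\sum_p\rank G_p$.
\item The number $w(G)$ is finite if and only if $G$ has an open subgroup that is a finite product of $p$-adic analytic pro-$p$ groups, for various primes $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:interval}, $d(H,K)\leqslant w(G)$ for all closed subgroups $H\preceq K$.

(1) Theorem \ref{thm:dimension} shows that the dimension is at least $w(G)$, so assume that $w(G)$ is finite. If $G$ were not isolated, repeated use of Lemma \ref{lem:supplement} with $K=G$ would give $w(G)=\infty$. So $G$ is isolated, and by Lemma \ref{lem:lower} it has countably many open subgroups. Thus $\delta(K)=1$ for every non-isolated $K$, and Lemma \ref{lem:supplement} gives $d(H,K)+\delta(K)\leqslant w(G)$. The same inequality holds for isolated $K$, so Theorem \ref{thm:dimension} proves the claim.

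(2) Suppose that $U<V$ and $\Fr(V)\not\leqslant U$. The inclusions $J\leqslant J\Fr(V)\geqslant U\Fr(V)$ then contract $(U,V)$. So, in any profinite group, $d(U,V)$ is at most the number of prime factors of $|V:\Fr(V)|$, counted with multiplicity. For pronilpotent $G$, this number is at most $\sum_p\rank G_p$.

Conversely, for finitely many primes choose subgroups $K_p\leqslant G_p$ whose minimal numbers of generators $r_p$ are finite, and put $K=\prod K_p$. Then $[\Fr(K),K]$ is a product of subspace lattices, and so is a geometric lattice of rank $\sum r_p$. By Folkman \cite{Fol}, the proper part of a geometric lattice of rank $r$ has non-zero rational reduced homology in degree $r-2$. Hence $w(G)\geqslant\sum r_p$.

(3) A pro-$p$ group is $p$-adic analytic if and only if it has finite rank, see \cite[Chapter 8]{DDMS}. Suppose that $w(G)$ is finite. We saw that $O(N,G)=\{G\}$ for some $N$, which means that $N\leqslant\Fr(G)$. So $\Fr(G)$ is open, and it is pronilpotent by \cite[Section 2.8]{RZ}. Since $w(\Fr(G))\leqslant w(G)$, part (2) shows that $\Fr(G)$ has the required form.

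Conversely, let $G_0$ be an open subgroup of that form. Passing to its core, we may assume that it is normal. Let $r_p$ be the ranks of its Sylow subgroups. For open $V$, the subgroup $V\cap G_0$ is normal in $V$, so $\Fr(V\cap G_0)\leqslant\Fr(V)$. Hence
\[
|V:\Fr(V)|\leqslant|G:G_0|\prod_pp^{r_p},
\]
and the first paragraph of (2) bounds $w(G)$.
\end{proof}

\begin{example}
With all norms, the homological dimension is $r$ for $\bZ_p^r$, and also for a product $\bZ_{p_1}\times\dots\times\bZ_{p_r}$. It is finite for $GL_n(\bZ_p)$ and for the Morava stabiliser groups. It is infinite for $\widehat\bZ$ and for non-abelian free pro-$p$ groups.
\end{example}

\end{document}
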